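# Effective Lagrangian for self-interacting scalar fields in curved spacetime at the zeros of the background field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-loop effective action of a self-interacting scalar field on a closed curved spacetime when the background field has a large amplitude $T$ but vanishes somewhere. The effective mass is then not everywhere large, and the derivative expansion is not integrable. We derive the complete asymptotic expansion of the action in this situation. For simple zeros it consists of the derivative expansion, integrated by analytic continuation, and a local action on the zero set. In four dimensions the surface terms of order $T^{3/2}$ and $T^{1/2}$ are found in closed form for arbitrary geometry. Both dominate the terms quadratic in the curvature. For every real analytic background an expansion in rational powers and logarithms of $T$ exists, and for all zeros of finite order the four-dimensional two-derivative Lagrangian has the sharp error $O(T^{3/2})$. The influence of curvature and shear on domain walls is discussed.

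## 1. Introduction

Radiative corrections can decide how a symmetry is broken [1], and in the early universe they must be computed on backgrounds which are neither flat nor constant. Starting from the partially summed heat kernel of Jack and Parker [3], Kirsten, Cognola and Vanzo [2] obtained the one-loop Lagrangian of a self-interacting scalar field to second order in derivatives of the field and to quadratic order in the curvature. Among related results we mention the complete four-derivative terms [4], the summation of covariantly constant curvature [5] and, in flat space, the summation of first and second derivatives of the potential [6,7]. When the effective mass is large everywhere, the expansion of the determinant is rigorous by the theory of elliptic operators with parameter [8].

The expansion of ref. [2] requires $M^2=m^2+(\xi-\frac16)R+\frac\lambda2\hat\phi^2$ to be large compared with the curvature. For a light field this fails wherever $\hat\phi$ changes sign, however large its amplitude, and hence on every domain wall. The divergence of higher derivative terms in massless regions, and the appearance of contributions missing from the derivative expansion, were noticed for electroweak interfaces [9]. An exactly linear profile in flat space is solvable [10]. It gives the power $|\nabla\hat\phi|^{(n-1)/2}$ known from particle creation at zero crossings [11].

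The closest mathematical results concern other quantities. Ref. [12] expands the Witten-deformed analytic torsion, an alternating sum of logarithms of determinants with isolated wells. Ref. [13] obtains small-time expansions in powers and logarithms for heat traces of analytic sub-Riemannian Laplacians, whose Fourier components include operators of our type. To our knowledge, no expansion of the determinant itself has been given for general profiles with zeros in curved space.

In this paper we remove the condition on $M^2$ and find the terms which appear when it fails. The main tool is a representation of the heat kernel which is uniform in the position, the proper time and the field amplitude. In Sec. 2 it yields the expansion to all orders, both for analytic backgrounds (result I) and, in explicit form, for smooth backgrounds with simple zeros (result II). In Sec. 3 we evaluate the surface action in four dimensions, eq. (3.5). In Sec. 4 we bound the error of the local Lagrangian for arbitrary zeros of finite order (result III). Maximally symmetric spaces and the Bianchi type-I universe are treated in Secs. 5 and 6. The appendices contain the construction of the uniform representation and the calculation of the surface coefficients.

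The metric is Euclidean throughout. The letters $C,c$ denote positive constants independent of $T$.

## 2. Effective action

Let $\mathcal M$ be a closed connected $n$-dimensional manifold with a smooth metric. The fluctuations are governed by

$$A=-\Delta+Q+T^2|\phi|^2,\qquad Q=m^2+\xi R. \tag{2.1}$$

For the interaction $\lambda\hat\phi^4/24$ one has $T\phi=\sqrt{\lambda/2}\,\hat\phi$. We allow $\phi$ to have $k$ components, which describes a scalar coupled to the modulus of a multiplet. The metric, $Q$ and the smooth profile $\phi$ are fixed, $Q$ may have either sign, and $T\to\infty$.

We assume that the zeros have finite order: there is $N\ge1$ such that at each point some derivative of $\phi$ of order at most $N$ is nonzero. The zero set is called $\Sigma$. By appendix A, $A\ge cT^{2/(N+1)}$ for large $T$, so we may define

$$\Gamma^{(1)}=-\tfrac12\,\partial_z\big[\mu^{2z}\zeta(z)\big]_{z=0},\qquad \zeta(z)=\frac1{\Gamma(z)}\int_0^\infty dt\,t^{z-1}\int_{\mathcal M}K(x,x;t), \tag{2.2}$$

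where $K$ is the kernel of $e^{-tA}$.

Ordered by the number $2j$ of derivatives, with $Q$ and the curvature counting as two, the series of refs. [2,3] reads

$$K(x,x;t)\sim\frac{e^{-tT^2|\phi|^2}}{(4\pi t)^{n/2}}\sum_{j\ge0}\sum_{l=0}^{2j}\Omega_{jl}(x)\,t^{j+l}T^{2l}. \tag{2.3}$$

Here $\Omega_{00}=1$, $\Omega_{10}=-q$, $\Omega_{11}=-\frac16\Delta|\phi|^2$ and $\Omega_{12}=\frac1{12}\big|\nabla|\phi|^2\big|^2$, with $q=m^2+(\xi-\frac16)R$. Termwise integration over $t$ gives for $\zeta$ the density $\sum_jT^{n-2j-2z}v_j$, where

$$v_j(z,x)=\frac1{(4\pi)^{n/2}}\sum_l\frac{\Gamma(z+j+l-\frac n2)}{\Gamma(z)}\,\Omega_{jl}\,|\phi|^{n-2z-2j-2l}. \tag{2.4}$$

These densities become more singular on $\Sigma$ as $j$ grows.

To replace (2.3), we work in a small coordinate ball and put $t=s^2$, $\phi_\alpha=\partial^\alpha\phi/\alpha!$ and

$$p(x,s)=\big(s^{1+|\alpha|}\phi_\alpha(x)\big)_{|\alpha|\le N},\qquad c|s|^{N+1}\le|p(x,s)|\le C|s|\quad(|s|\le1). \tag{2.5}$$

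In appendix A we construct $s_0\in(0,1]$ and a smooth function $F(x,s,p)$, defined for $|s|\le s_0$ and arbitrary $p$, with four properties.

**(a)** $F$ and all its derivatives decay faster than any power of $|p|$, uniformly in $x$ and $s$.

**(b)** $F$ is invariant under $p\to-p$ and under $(s,p_\alpha)\to(-s,(-1)^{|\alpha|}p_\alpha)$.

**(c)** Let $\theta$ be an even cutoff, supported in $|s|<s_0$ and equal to 1 for $|s|\le s_0/2$. Then for every $i$, uniformly in $x$, $s>0$ and large $T$,

$$K(x,x;s^2)=s^{-n}\theta(s)F\big(x,s,Tp(x,s)\big)+O\big(T^{-i}\min(s^i,s^{-i})\big). \tag{2.6}$$

**(d)** At fixed $r$, the Taylor series in $s$ of $F(x,s,r\,p(x,s)/s)$ is $(4\pi)^{-n/2}e^{-r^2|\phi|^2}\sum\Omega_{jl}s^{2j}r^{2l}$.

The error in (2.6) adds to $\zeta$ an entire function which is $O(T^{-\infty})$, locally uniformly in $z$. Using a partition of unity $\chi$, the rest is $2/\Gamma(z)$ times a finite sum of integrals

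$$J(z,T)=\int_0^\infty ds\,s^{2z-n-1}\int dx\,\mathcal F\big(x,s,Tp(x,s)\big),\qquad \mathcal F=\chi\sqrt g\,\theta F. \tag{2.7}$$

By (2.5), the Mellin transform $\tilde J(z,w)=\int_0^\infty dT\,T^{w-1}J$ converges for $0<(N+1)\,\mathrm{Re}\,w<2\,\mathrm{Re}\,z-n$.

Suppose that the integral (2.7) can be split into finitely many pieces, each with smooth compactly supported weight in coordinates $u\in[0,\infty)^{n+1}$, such that

$$s=u^a\times(\text{positive smooth}),\qquad p=u^b\,\hat p(u),\qquad dx\,ds=u^c\times(\text{smooth})\,du. \tag{2.8}$$

Here $\hat p$ is smooth and nowhere zero, and $a,b,c$ are multi-indices with $c_i\ge a_i-1$. We verify this below in the two cases of interest. From (2.5) we have $a_i\le b_i\le(N+1)a_i$.

Each piece contributes to $\tilde J$ the integral of $u^{(2z-n-1)a+c-wb}$ against a smooth factor, entire in $z$, times

$$\int_0^\infty dr\,r^{w-1}\mathcal F(x,s,r\hat p).$$

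By (a) and (b), the last integral is meromorphic in $w$ with simple poles at $w=0,-2,-4,\dots$, which we call fixed poles. Together with its $u$-derivatives it decays rapidly in vertical strips. Integrating by parts in each $u_i$ continues $\tilde J$ to all $(z,w)$ and preserves this decay. It introduces the moving poles

$$w=\frac{(2z-n-1)a_i+c_i+1+j}{b_i},\qquad j=0,1,\dots,\quad b_i>0. \tag{2.9}$$

For $\mathrm{Re}\,z>-1$ the moving poles lie to the right of $\mathrm{Re}\,w=w_-:=-n-\frac52$. We invert the Mellin transform for large $\mathrm{Re}\,z$ and shift the contour to the left:

$$J(z,T)=\frac1{2\pi i}\int_{\mathrm{Re}\,w=w_-}dw\,T^{-w}\tilde J(z,w)+\sum_{0\le2l<-w_-}T^{2l}J_l(z). \tag{2.10}$$

The residue $J_l$ is the Taylor coefficient of (2.7) at $T=0$. It is the integral of $s^{2z-n-1}$ against a smooth function, so it has only simple poles. The line integral is holomorphic for $\mathrm{Re}\,z>-1$. Hence (2.10) continues $J$ to this half-plane.

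We now shift the line to $\mathrm{Re}\,w=W$, with $W$ large and not the position of a pole. The fixed poles cancel the sum in (2.10), and for generic $z$

$$J(z,T)=-\sum_{\text{moving},\ \mathrm{Re}\,w<W}\mathrm{Res}\;T^{-w}\tilde J(z,w)+O(T^{-W}). \tag{2.11}$$

For $z$ near 0 the remainder is holomorphic and uniformly bounded by $CT^{-W}$. Group together the moving poles which meet at a point $w_*$ when $z=0$. Their contribution is

$$-\frac1{2\pi i}\oint_{w_*}dw\,T^{-w}\tilde J(z,w),$$

plus $T^{2l}J_l(z)$ if $w_*=-2l$. The integral around a small fixed circle is holomorphic at $z=0$. After division by $\Gamma(z)$, every group is therefore holomorphic and may be inserted in (2.2).

Each group yields $T^{-w_*}$ times a polynomial in $\log T$. Its degree is at most $n+1$, because the pole of $\tilde J(0,w)$ has order at most $n+2$. By (2.9), $-w_*$ is rational and at most $n$.

If $\chi$ is supported away from $\Sigma$, then $p/s\neq0$ and (2.8) holds in the original variables. The moving poles come from the Taylor expansion in $s$ at fixed $r=Ts$. By (d) they lie at $w=2z-n+2j$ and contribute $T^{n-2j-2z}\int\chi v_j$ to $\zeta$. The derivative expansion is thus recovered there.

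Let us first take $\phi$ real analytic and not identically zero, so that its zeros have finite order. We use Hironaka's theorem, in the form applied to complex powers by Atiyah [14]. It states that near any point a nonzero analytic function can be pulled back by a proper analytic map, which is an isomorphism off its zero set, so as to become locally a monomial times a nonvanishing function.

Apply the theorem to $s|p(x,s)|^2$. The factors $s$ and $|p|^2$ then become units times $u^a$ and $u^{2b}$. Each component of $p$ is bounded by $C|u^b|$ and is therefore divisible by $u^b$. The Jacobian contains the row $ds$, so it is divisible by $u^c$ with $c_i=\max(a_i-1,0)$, and its sign is constant in each open orthant. Compactness, a partition of unity and a division into orthants give (2.8). We have proved the following.

**(I)** *For every real analytic $\phi\not\equiv0$, with smooth metric and smooth $Q$, there is an integer $D\geq1$ such that*

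$$\Gamma^{(1)}\sim\sum_{\gamma\in\mathbb Z/D,\ \gamma\le n}\ \sum_{i=0}^{n+1}C_{\gamma i}\,T^\gamma\log^iT. \tag{2.12}$$

*If a test function supported away from $\Sigma$ is inserted in (2.2), only the terms of the derivative expansion remain.*

Next let $\phi$ be merely smooth, with $d\phi$ of rank $k$ on $\Sigma$. Then $N=1$ and $\Sigma$ is a submanifold of dimension $d=n-k$. Near $\Sigma$ we use coordinates $x=(x',v)$ with $v=\phi$, so that $p=(sv,s^2\Pi)$ with a constant matrix $\Pi\ne0$.

We split (2.7) by a partition of unity homogeneous in $(v,s)$.

- For $|v|>s$, put $v=\varrho e$ with $|e|=1$, and $s=\varrho u$. Then $p=\varrho^2u\,(e,u\Pi)$ and the Jacobian is $\varrho^k$.
- For $|v|<2s$, put $v=sy$. Then $p=s^2(y,\Pi)$ and the Jacobian is $s^k$.

Thus (2.8) holds, and the moving poles form two families,

$$w=2z-n+j,\qquad w=z-\tfrac d2+\tfrac j2.$$

For generic $z$ these poles are simple. Their residues are meromorphic in $z$, so it suffices to identify each residue in some half-plane.

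The first family comes from $u=0$. For sufficiently negative $\mathrm{Re}\,z$ the $\varrho$-integral converges absolutely at such a pole. The residue may then be taken at fixed $x\notin\Sigma$, where we have already computed it. It gives $V_j(z)=\int_{\mathcal M}v_j(z,x)$, which converges for these $z$ and is defined elsewhere by continuation.

For the second family we take $\mathrm{Re}\,z$ large and substitute $s=\epsilon\sigma$, $v=\epsilon y$, with $\epsilon=T^{-1/2}$:

$$J=T^{d/2-z}\int_0^\infty d\sigma\,\sigma^{2z-n-1}\int dx'dy\;\mathcal F\big(x',\epsilon y,\epsilon\sigma,(\sigma y,\sigma^2\Pi)\big). \tag{2.13}$$

By (a), the $i$-th $\epsilon$-derivative of the integrand is bounded by $(|y|+\sigma)^i$ times any negative power of $1+\sigma|y|+\sigma^2$. For $2\,\mathrm{Re}\,z>n+k+i$ we may therefore expand under the integral with a remainder $O(\epsilon^i)$. The first family is negligible to this order. Odd powers of $\epsilon$ drop out, since by (b) the integrand is invariant under $(\epsilon,y)\to(-\epsilon,-y)$.

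At fixed $\tau=\sigma^2$ the same expansion gives

$$\mathrm{Tr}\,e^{-\tau A/T}\sim T^{d/2}\sum_{j\ge0}T^{-j}h_j(\tau),\qquad S_j(z):=\frac1{\Gamma(z)}\int_0^\infty d\tau\,\tau^{z-1}h_j(\tau). \tag{2.14}$$

Each $h_j$ is an integral over $\Sigma$ of a density which depends on finitely many derivatives of the metric, $Q$ and $\phi$. The second family is thereby identified, and we obtain our main structural result.

**(II)** *For smooth $\phi$ with $d\phi$ of rank $k$ on $\Sigma$,*

$$\zeta(z)\sim\sum_{j\ge0}T^{n-2j-2z}V_j(z)+\sum_{j\ge0}T^{d/2-j-z}S_j(z). \tag{2.15}$$

*When terms whose exponents coincide at $z=0$ are added, they are holomorphic there and the expansion may be differentiated. For odd $d$ no exponents coincide, and*

$$\Gamma^{(1)}\sim\sum_{j\ge0}I_j-\frac12\sum_{j\ge0}S_j'(0)\,T^{d/2-j},\qquad I_j=-\tfrac12\partial_z\big[\mu^{2z}T^{n-2j-2z}V_j(z)\big]_{z=0}. \tag{2.16}$$

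In the last step we used $S_j(0)=0$ for odd $d$. This holds because a half-integer $w_*$ is never a fixed pole, so the zero of $1/\Gamma(z)$ is not compensated. No matching constant enters (2.16): analytic continuation of the bulk integrals fixes the surface action completely.

## 3. Surface action and renormalization

We now set $n=4$. From (2.4), after an integration by parts in $I_1$,

$$I_0=\frac{T^4}{64\pi^2}\int_{\mathcal M}|\phi|^4\Big(\log\frac{T^2|\phi|^2}{\mu^2}-\frac32\Big), \tag{3.1}$$

$$I_1=\frac{T^2}{32\pi^2}\int_{\mathcal M}\Big[q|\phi|^2\Big(\log\frac{T^2|\phi|^2}{\mu^2}-1\Big)+\frac13\big|\nabla|\phi|\big|^2\Big]. \tag{3.2}$$

These are the leading terms of the Lagrangian of ref. [2]. The term $I_2=O(\log T)$ is the continued integral of the known four-derivative density [4], and it contains the terms quadratic in the curvature.

Consider a real field, $k=1$, whose zeros form a wall $\Sigma$. Let $y$ be the signed geodesic distance from $\Sigma$, increasing with $\phi$, and write

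$$\phi=\omega\big(y+\tfrac12f_2y^2+\tfrac16f_3y^3+\dots\big),\qquad \omega=|\nabla\phi|\,\big|_\Sigma. \tag{3.3}$$

We denote by $\gamma_{ab}$ the induced metric and by $D$ its covariant derivative. The extrinsic curvature is $L_{ab}=\frac12\partial_y\gamma_{ab}$, with trace $L$ and traceless part $\hat L_{ab}$, and $R_{nn}$ is the normal component of the Ricci tensor.

The functions $S_0$ and $S_1$ are computed for all $n$ in appendix B. They involve $\zeta_o(s)=(1-2^{-s})\zeta_R(s)$, where $\zeta_R$ is the Riemann zeta function. Put $d=3$ in eqs. (B.6) and (B.7), and use the Gauss equation $R_\Sigma=R-2R_{nn}+L^2-L_{ab}L^{ab}$ and the identity $\Delta\phi|_\Sigma=\omega(f_2+L)$. With

$$\mathcal W=\frac{R_{nn}}6+\frac{L_{ab}L^{ab}}3-\frac{L^2}{12}-\frac{f_3}8+\frac{f_2^2}8-\frac7{96}|D\log\omega|^2, \tag{3.4}$$

eq. (2.16) becomes

$$\begin{aligned}\Gamma^{(1)}={}&I_0+I_1+I_2-\frac{\zeta_o(-\frac32)}{12\pi}\int_\Sigma(T\omega)^{3/2}\\&+\frac1{8\pi}\int_\Sigma(T\omega)^{1/2}\Big\{\zeta_o(-\tfrac12)\,(\mathcal W-q)+\zeta_o(-\tfrac52)\Big[\mathcal W+\frac{(\Delta\phi)^2}{4\omega^2}+\frac3{10}\hat L_{ab}\hat L^{ab}\Big]\Big\}\\&+O(T^{-1/2}).\end{aligned} \tag{3.5}$$

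The constants are $\zeta_o(-\frac12)\approx0.0861$, $\zeta_o(-\frac32)\approx0.0466$ and $\zeta_o(-\frac52)\approx-0.0397$. The leading surface term is negative. It has the density of the solvable planar problem [10], which is here shown to apply to every profile and geometry.

The counterterms of ref. [2] are polynomials in $T^2$ and change only $I_0$, $I_1$ and $I_2$. The surface terms are thus independent of $\mu$ and of the renormalization conditions. Both are larger than the curvature-squared terms.

There is an independent check of (3.5). For $m=0$ and $\xi=\frac16$, the variation of $\Gamma^{(1)}$ under $g\to e^{2\Upsilon}g$, $\phi\to e^{-\Upsilon}\phi$ is the Weyl anomaly, a polynomial in $T^2$. The half-integer powers must therefore be Weyl invariant. Apart from overall scalings, $\Delta\phi|_\Sigma$ and $\hat L_{ab}$ do not change, while to first order

$$\delta f_2=-3\Upsilon_n,\qquad \delta f_3=-4\Upsilon_{nn}-6f_2\Upsilon_n+3D\Upsilon\cdot D\log\omega,\qquad \delta L_{ab}=\Upsilon_n\gamma_{ab},$$

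$$\delta R_{nn}=-3\Upsilon_{nn}-L\Upsilon_n-D^2\Upsilon,\qquad \delta(D\log\omega)=-2D\Upsilon.$$

Hence $\omega^{1/2}\delta\mathcal W=-\frac16D\cdot(\omega^{1/2}D\Upsilon)$, which integrates to zero as required.

Strings, $k=2$, follow in the same way from (B.1). If both normal frequencies equal $\omega$, then $S_0(z)=\frac{\zeta_R(z-2)}{4\pi(z-1)}\int_\Sigma(2\omega)^{1-z}$. The leading correction to $I_0+I_1$ is then

$$-\frac{\zeta_R(3)}{16\pi^3}\int_\Sigma T\omega. \tag{3.6}$$

## 4. Degenerate zeros

We keep $n=4$ but allow any $k$ and any zeros of finite order, for instance intersecting or touching walls. Analyticity is not assumed. For $x\notin\Sigma$ define

$$M=T|\phi|,\qquad \Lambda=\max\Big\{\frac2{s_0},\,(T|\phi_\alpha|)^{\frac1{1+|\alpha|}}\Big\},\qquad \rho=\max\Big(\frac{|\phi_\alpha|}{|\phi|}\Big)^{\frac1{|\alpha|}}, \tag{4.1}$$

with maxima over $1\le|\alpha|\le N$. Scales like $\Lambda$ are familiar from refs. [15,19]. Note that $\Lambda\le C\sqrt T$.

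We first show that, for large $r$,

$$\mathrm{vol}\{\rho>r\}\le C/r. \tag{4.2}$$

Near a given point, a linear change in field space makes every component $f$ of $\phi$ vanish to finite order. Choose finitely many directions along which $f$ has finite order and whose tensor powers span the symmetric tensors of each rank up to $N$. Let $y$ be the coordinate along one of them.

By Malgrange's preparation theorem [18], $f$ is a nonvanishing smooth function times a monic polynomial in $y$, with coefficients smooth in the other variables. If $y_i$ are its complex roots, then

$$|\partial_y^jf|\le C|f|\,\big(1+\max_i|y-y_i|^{-1}\big)^j.$$

So $|\partial_y^jf/f|^{1/j}$ exceeds $r$ only on a set of length $O(1/r)$ on each line, which proves (4.2). The same factorization shows that $\Sigma$ has measure zero and that $\log|\phi|$ is integrable. Thus (3.1) and (3.2) converge. The integration by parts in (3.2) is justified by replacing $|\phi|^2$ with $|\phi|^2+\delta$ and letting $\delta\to0$.

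Give $s$ the weight 1 and $p_\alpha$ the weight $|\alpha|$, and expand $F$ at fixed $p_0$. Odd weights are absent by (b). By (d), the terms $F_0$ and $F_2$ of weight 0 and 2, evaluated at $Tp(x,s)$ and integrated over all $s>0$, produce $v_0$ and $v_1$. Up to $O(T^{-\infty})$, the error of the corresponding Lagrangian at $x$ is therefore

$$-\partial_z\Big[\frac{\mu^{2z}}{\Gamma(z)}\int_0^\infty ds\,s^{2z-5}\mathcal R\Big]_{z=0},\qquad \mathcal R=\theta F-F_0-F_2. \tag{4.3}$$

We estimate it in three ranges of $s$.

For $s<1/T$, $\mathcal R$ is $s^4$ times a smooth function of $(x,s,Ts)$. This range contributes $O(\log T)$.

For $1/T<s<1/\Lambda$ we have $\theta=1$ and $|p_\alpha|\le1$ for $\alpha\ne0$, where $p_\alpha=Ts^{1+|\alpha|}\phi_\alpha$. Taylor's theorem and (a) give

$$|\mathcal R|\le C\Big(s^4+\sum_{\alpha\ne0}|p_\alpha|^{4/|\alpha|}\Big)(1+sM)^{-5}.$$

The contribution is at most

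$$C\log T+C\sum_{\alpha\neq0}\Big(\frac{T|\phi_\alpha|}{\max(\Lambda,M)}\Big)^{4/|\alpha|}\le C\log T+C\min(\Lambda,\rho)^4.$$

For $s>1/\Lambda$ we bound the three terms of $\mathcal R$ separately and get $|\mathcal R|\le C(s\Lambda)^4(1+sM)^{-5}$. The contribution is at most $C\Lambda^4(\Lambda/M)^4$ if $M\ge\Lambda$, and at most $C\Lambda^4[1+\log(\Lambda/M)]$ otherwise.

If $\Lambda=2/s_0$, finiteness of the order forces $M\ge cT$ for large $T$, and this contribution is bounded. In the remaining case $\Lambda^{1+|\alpha|}=T|\phi_\alpha|$ for some $\alpha$, so that $\Lambda/M\le(\rho/\Lambda)^{|\alpha|}$. This gives $\Lambda^2/M\le\min(\Lambda,\rho)$ when $M\ge\Lambda$. When $M<\Lambda$ it gives $\rho>\Lambda$ and $\log(\Lambda/M)\le N\log(\rho/\Lambda)$.

Altogether, (4.3) is bounded by

$$C\log T+C\min(\Lambda,\rho)^4\big[1+\log_+(\rho/\Lambda)\big].$$

This expression is nondecreasing in $\Lambda$, so we may replace $\Lambda$ by $C\sqrt T$. Integrating over $x$ with the help of (4.2), we arrive at the following.

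**(III)** *In four dimensions, for every smooth background whose zeros have finite order,*

$$\Gamma^{(1)}=I_0+I_1+O(T^{3/2}). \tag{4.4}$$

*By (3.5), the exponent is attained by every real background with a nonempty set of simple zeros.*

No degenerate zero of finite order can therefore produce a correction of higher order than an ordinary wall does.

## 5. Self-interacting $\phi^4$ theory in maximally symmetric spaces

Consider a totally geodesic wall in a space of constant curvature, with constant $\omega$ and $f_2=f_3=0$. Then $R_{nn}=R/4$ and $\mathcal W=R/24$. The surface action per unit area is

$$-\frac{\zeta_o(-\frac32)}{12\pi}(T\omega)^{3/2}+\frac{(T\omega)^{1/2}}{8\pi}\Big\{-\zeta_o(-\tfrac12)m^2+R\Big[\Big(\frac5{24}-\xi\Big)\zeta_o(-\tfrac12)+\frac{\zeta_o(-\frac52)}{24}\Big]\Big\}+O(T^{-1/2}). \tag{5.1}$$

Positive curvature raises it for $\xi<\xi_*$ and lowers it for $\xi>\xi_*$, where

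$$\xi_*=\frac5{24}+\frac{\zeta_o(-\frac52)}{24\,\zeta_o(-\frac12)}\approx0.189.$$

For negative curvature the effects are opposite. The threshold differs from the value $\frac16$ which governs the bulk mass in ref. [2].

On Euclidean de Sitter space of radius $\ell$ a natural profile is the first harmonic $\phi=\sin(y/\ell)$. Here $\omega=1/\ell$, $f_3=-1/\ell^2$ and $\mathcal W=5/(8\ell^2)$. The two surface terms in (3.5) are

$$-\frac\pi6\zeta_o(-\tfrac32)(T\ell)^{3/2}+\frac\pi4(T\ell)^{1/2}\Big[\Big(\frac{21}8-12\xi-m^2\ell^2\Big)\zeta_o(-\tfrac12)+\frac58\zeta_o(-\tfrac52)\Big]. \tag{5.2}$$

## 6. Self-interacting $\phi^4$ theory in a Bianchi type-I universe

We take the Euclidean metric

$$ds^2=dy^2+\alpha(y)\sum_{i=1}^3e^{2\beta_i(y)}(dx^i)^2,\qquad \sum_i\beta_i=0, \tag{6.1}$$

periodic in all coordinates, and a field $\phi(y)$ with simple zeros. Then $L=3\alpha'/2\alpha$, and the shear is $\mathcal S=\hat L_{ab}\hat L^{ab}=\sum_i(\beta_i')^2$. One finds

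$$R=-2L'-\frac43L^2-\mathcal S,\qquad \mathcal W=-\frac{L'}6-\frac{L^2}{36}+\frac{\mathcal S}6-\frac{f_3}8+\frac{f_2^2}8. \tag{6.2}$$

At each zero the shear contributes to (3.5), per unit spatial volume,

$$\frac{(T\omega)^{1/2}}{8\pi}\,\mathcal S\Big[\xi\,\zeta_o(-\tfrac12)+\frac7{15}\zeta_o(-\tfrac52)\Big]. \tag{6.3}$$

This is negative for $\xi$ below approximately $0.215$. For both minimal and conformal coupling, shear therefore lowers the surface action of a zero crossing.

## 7. Conclusions

The quasilocal Lagrangian of ref. [2] presupposes a large effective mass at every point. We have obtained the expansion of the one-loop action to all orders when this condition fails on the zero set of the background field.

For simple zeros the derivative expansion survives, provided its integrals are defined by analytic continuation, and it must be supplemented by a local action on the zero set. For a wall in four dimensions, eq. (3.5) gives every surface term which does not vanish at large field. These terms are independent of the renormalization conditions and exceed the curvature-squared corrections. For degenerate zeros we have proved the existence of a complete expansion in the analytic case and the sharp bound (4.4) in general, but we have not computed the individual coefficients.

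The results concern the one-loop determinant of a scalar operator on a closed Euclidean manifold. Lorentzian backgrounds and matrix-valued masses are not covered.

## A. Appendix: uniform representation of the heat kernel

We begin with a form of the Fefferman–Phong uncertainty principle [15]. Let $\psi$ be defined on a fixed cube. Suppose that its derivatives up to order $N+1$ are bounded by $CB$ and that $\sum_{|\alpha|\le N}|\partial^\alpha\psi|\ge cB$ everywhere. Then for large $B$

$$\int\big(|\nabla u|^2+|\psi|^2u^2\big)\ge cB^{2/(N+1)}\int u^2. \tag{A.1}$$

To prove it, divide the cube into cells of side $h\simeq B^{-1/(N+1)}$. On a cell, the Taylor polynomial of $\psi$ of degree $N$ has supremum at least $cBh^N$, while the remainder is $O(Bh^{N+1})$. All norms on polynomials of degree $N$ are equivalent. The mean of $|\psi|^2$ over the cell is therefore at least $c\sup|\psi|^2$ and at least $ch^{-2}$. If $\bar u$ is the mean of $u$, then

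$$\bar u^2\int|\psi|^2\le2\int|\psi|^2u^2+2\sup|\psi|^2\int(u-\bar u)^2.$$

Together with Poincaré's inequality this gives $\int u^2\le Ch^2\int(|\nabla u|^2+|\psi|^2u^2)$ on each cell, and (A.1) follows. Covering $\mathcal M$ by finitely many cubes and taking $\psi=T\phi$, we obtain $A\ge cT^{2/(N+1)}$.

Now extend the metric, $Q$ and $\phi$ from a neighbourhood of the coordinate ball to $\mathbb R^n$, with bounded derivatives and a uniformly positive metric. For $x$ in the ball write

$$\phi(x+sy)=\sum_{|\alpha|\le N}\phi_\alpha(x)(sy)^\alpha+s^{N+1}E(x,s,y).$$

The function $E$ is smooth, and all its derivatives are polynomially bounded in $y$. For an arbitrary vector $p=(p_\alpha)$ define

$$\psi(y)=\sum_{|\alpha|\le N}p_\alpha y^\alpha+E(x,s,y)\,\frac{\sum_\alpha s^{N+1-|\alpha|}\,p_\alpha\cdot\phi_\alpha(x)}{\sum_\alpha|\phi_\alpha(x)|^2}. \tag{A.2}$$

The denominator is nonzero because the zeros have order at most $N$. For $p=Tp(x,s)$ one has exactly $\psi=Ts\,\phi(x+sy)$.

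Let $\Delta_{x,s}$ be the Laplacian of the metric $g_{\mu\nu}(x+sy)dy^\mu dy^\nu$. We define $F(x,s,p)$ as the heat kernel of

$$-\Delta_{x,s}+s^2Q(x+sy)+|\psi(y)|^2$$

at time 1 and $y=y'=0$. Property (b) follows from the substitutions $\psi\to-\psi$ and $y\to-y$.

For (a) we follow Watanabe's approach to heat kernels [16]. Let $Y_u$ be the diffusion generated by $\Delta_{x,s}$ with $Y_0=0$. The Feynman–Kac formula and Fourier inversion give

$$F\sqrt{g(x)}=\int\frac{d^n\eta}{(2\pi)^n}\,\mathbb E\big[e^{i\eta\cdot Y_1}G\big],\qquad G=\exp\Big[-\int_0^1\big(s^2Q+|\psi|^2\big)(Y_u)\,du\Big]\le C. \tag{A.3}$$

We first bound $\mathbb EG$. On the cube $|y^\mu|\le1$, the second term of (A.2) is $O(|s||p|)$ together with its derivatives up to order $N+1$. For small $s_0$, (A.1) therefore applies with $B=|p|$.

Keep $|\psi|^2$ in the exponent only for $u\le\tau=|p|^{-1/(N+1)}$. Paths which leave the cube before time $\tau$ have probability at most $Ce^{-c/\tau}$. The other paths give the Dirichlet semigroup applied to the constant 1. Splitting the time interval into halves, and using the bound $C\tau^{-n/2}$ on the heat kernel for one half and (A.1) for the other, we bound their contribution by $C\tau^{-n/4}\exp(-c\tau|p|^{2/(N+1)})$. Hence

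$$\mathbb EG\le C\exp\big(-c|p|^{1/(N+1)}\big). \tag{A.4}$$

We use the following standard facts of Malliavin calculus ([17], Secs. 2.1–2.3). For stochastic equations whose coefficients have bounded derivatives of all orders, all Malliavin and parameter derivatives of the solution have finite moments of every order. If the equation is uniformly elliptic, the same holds for the inverse Malliavin covariance. Integration by parts then gives

$$\big|\mathbb E[e^{i\eta\cdot Y_1}H]\big|\le C_i(1+|\eta|)^{-i}\|H\|_{i,2}, \tag{A.5}$$

where the norm is the $L^2$ norm of $H$ and its first $i$ Malliavin derivatives. These facts hold here uniformly in $(x,s)$. Indeed, $x+sY_u$ solves an equation whose coefficients have bounded derivatives also in the parameters, and $Y_u$ is a stochastic integral of such coefficients along it.

Every derivative of $G$, in the Malliavin sense or in $(x,s,p)$, equals $G$ times a random variable whose moments grow at most polynomially in $p$. By Hölder's inequality, the bound $G\le C$ and (A.4), all norms of these derivatives decay rapidly in $p$. Differentiating (A.3) produces in addition only powers of $\eta$ and derivatives of $Y_1$, which (A.5) controls. This proves smoothness and (a).

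By scaling, $s^{-n}F(x,s,Tp(x,s))$ is the diagonal heat kernel of the extended operator at time $s^2$. It differs from $K(x,x;s^2)$ only through paths which leave a fixed neighbourhood of $x$. Since $T^2|\phi|^2\ge0$, the difference is $O(e^{-c/s^2})$ uniformly in $T$. This proves (2.6) for $s\le T^{-1/(2N+2)}$.

For larger $s$ both terms of (2.6) are separately negligible. The lower bound on $A$ gives

$$K(x,x;s^2)\le C(1+s^{-n})\exp\big(-cs^2T^{2/(N+1)}\big),$$

while $T|p(x,s)|\ge c\sqrt T$ on the support of $\theta$, so that (a) applies. This proves (c).

Finally, for $p=r\,p(x,s)/s$ we have $\psi=r\phi(x+sy)$. At $s=0$, $G=e^{-r^2|\phi(x)|^2}$, and each $s$-derivative of (A.3) brings down at most one factor $r^2$. The coefficient of $s^i$ is thus $e^{-r^2|\phi|^2}$ times a polynomial of degree at most $i$ in $r^2$. It vanishes for odd $i$ by (b). Setting $r=Ts$ and letting $s\to0$ at fixed $T$ identifies these polynomials with those of (2.3), which proves (d).

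## B. Appendix: surface heat coefficients

The coefficients $h_j$ are Taylor coefficients of a smooth family of heat kernels and can be computed by perturbation theory. At leading order the normal motion is a $k$-dimensional oscillator whose frequencies $\omega_i$ are the singular values of $d\phi$. Hence

$$h_0(\tau)=(4\pi\tau)^{-d/2}\int_\Sigma\prod_{i=1}^k\frac1{2\sinh\omega_i\tau}. \tag{B.1}$$

For $h_1$ we take $k=1$ and use Gaussian normal coordinates, in which

$$\gamma^{ab}(y)=\gamma^{ab}-2yL^{ab}+y^2P^{ab}+\dots,\qquad P^{ab}=3L^a{}_cL^{cb}+R^a{}_n{}^b{}_n.$$

Conjugating by the square root of the normal volume factor removes the first $y$-derivative from the Laplacian. It adds a potential whose value on $\Sigma$ is

$$U=\tfrac12\partial_yL+\tfrac14L^2=-\tfrac12L_{ab}L^{ab}-\tfrac12R_{nn}+\tfrac14L^2.$$

Put $y=\epsilon Y$ and count the tangential momentum $\eta_a=-i\epsilon D_a$ as of order one. Then $A/T=H_0+\epsilon H_1+\epsilon^2H_2+\dots$, with

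$$\begin{aligned}H_0&=\eta^2+H,\qquad H=-\partial_Y^2+\omega^2Y^2,\\ H_1&=-2Y\,L(\eta,\eta)+\omega^2f_2Y^3,\\ H_2&=Q+U+Y^2P(\eta,\eta)+\omega^2\big(\tfrac14f_2^2+\tfrac13f_3\big)Y^4.\end{aligned} \tag{B.2}$$

Terms linear in $H_1$ are odd in $Y$ and have zero trace. At order $\epsilon^2$ there remain two contributions. One comes from $H_2$ and the second order in $H_1$, with $x'$ and $\eta$ treated as commuting. The other is the two-derivative correction for $H_0$.

The levels of $H$ are $\omega\nu$, with $\nu=2l+1$. One has $\langle Y^2\rangle=\nu/2\omega$ and $\langle Y^4\rangle=3(\nu^2+1)/8\omega^2$. A perturbation $g_1Y+g_3Y^3$ shifts a level, at second order, by

$$-\frac{g_1^2}{4\omega^2}-\frac{3g_1g_3\nu}{4\omega^3}-\frac{g_3^2(15\nu^2+7)}{32\omega^4}.$$

The total shift is therefore $\epsilon^2\delta_\nu$, where

$$\delta_\nu=Q+U+\frac{f_3(\nu^2+1)-f_2^2(3\nu^2+1)}8+\frac{\nu}{2\omega}\big[P(\eta,\eta)+3f_2L(\eta,\eta)\big]-\frac{L(\eta,\eta)^2}{\omega^2}. \tag{B.3}$$

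The first contribution is $-\tau\delta_\nu$, averaged with the Gaussian weight $\langle\eta_a\eta_b\rangle=\gamma_{ab}/2\tau$.

As a check of (B.3), consider two separable problems, and let $\jmath^2=T\eta^2+(d-1)^2/4$.

- For $\phi=\tan y$ on the unit sphere the exact levels are $(\sqrt{T^2+\jmath^2}+\nu/2)^2-T^2-d^2/4$. They give $\delta_\nu=(\nu^2+1-2d)/4+\nu\eta^2/2$.
- For $\phi=(r-1/r)/2$ in flat space they are $T(\nu+\sqrt{T^2/4+\jmath^2})-T^2/2$. They give $\delta_\nu=(d-1)^2/4-\eta^4$.

Both values agree with (B.3).

The second contribution is the two-derivative term of the heat trace for an operator-valued potential ([4], eq. (4.1)),

$$\frac{\tau R_\Sigma}6\,\mathrm{tr}\,e^{-\tau H}-\frac{\tau^3}2\int_0^1du\,u(1-u)\,\mathrm{tr}\big(D_aH\,e^{-u\tau H}D^aH\,e^{-(1-u)\tau H}\big).$$

The operator $DH=2\omega\,D\omega\,Y^2$ has diagonal elements $\nu D\omega$, and elements $\sqrt{(l+1)(l+2)}\,D\omega$ between the levels $l$ and $l+2$. Using

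$$\int_0^1du\,u(1-u)e^{-u\delta}=\frac{1+e^{-\delta}}{\delta^2}-\frac{2(1-e^{-\delta})}{\delta^3}$$

with $\delta=4\omega\tau$, the gradient term becomes

$$-|D\omega|^2\sum_\nu e^{-\tau\omega\nu}\Big[\frac{\tau^3\nu^2}{12}+\frac{\tau(\nu^2+3)}{32\omega^2}-\frac\nu{16\omega^3}\Big].$$

Collecting both contributions, with $\mathcal G=|D\log\omega|^2$, we find

$$h_1=(4\pi\tau)^{-d/2}\int_\Sigma\sum_\nu e^{-\tau\omega\nu}\Big[\tau\mathcal A_0+\tau\nu^2\mathcal A_1+\frac{\nu\mathcal A_2}\omega+\frac{\mathcal A_3}{\omega^2\tau}-\frac{\tau^3\omega^2\nu^2\mathcal G}{12}\Big], \tag{B.4}$$

where

$$\begin{aligned}\mathcal A_0&=\tfrac16R_\Sigma-Q-U-\tfrac18f_3+\tfrac18f_2^2-\tfrac3{32}\mathcal G,&\mathcal A_1&=-\tfrac18f_3+\tfrac38f_2^2-\tfrac1{32}\mathcal G,\\ \mathcal A_2&=-\tfrac14\big(3L_{ab}L^{ab}+R_{nn}+3f_2L\big)+\tfrac1{16}\mathcal G,&\mathcal A_3&=\tfrac14\big(L^2+2L_{ab}L^{ab}\big).\end{aligned} \tag{B.5}$$

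The Mellin transforms (2.14) are now elementary. With $\kappa=z-d/2$,

$$S_0(z)=\frac{\Gamma(\kappa)\,\zeta_o(\kappa)}{(4\pi)^{d/2}\Gamma(z)}\int_\Sigma\omega^{-\kappa}, \tag{B.6}$$

$$\begin{aligned}S_1(z)=\frac{\Gamma(\kappa+1)}{(4\pi)^{d/2}\Gamma(z)}\int_\Sigma\omega^{-\kappa-1}\Big\{&\zeta_o(\kappa+1)\Big[\mathcal A_0-\frac{(\kappa+1)(\kappa+2)}{12}\mathcal G\Big]\\&+\zeta_o(\kappa-1)\Big[\mathcal A_1+\frac{\mathcal A_2}\kappa+\frac{\mathcal A_3}{\kappa(\kappa-1)}\Big]\Big\}.\end{aligned} \tag{B.7}$$

At $\kappa=-\frac32$ the two square brackets equal $\mathcal W-q$ and $\mathcal W+\frac14(f_2+L)^2+\frac3{10}\hat L_{ab}\hat L^{ab}$, which are the expressions used in Sec. 3.

## References

[1] S. Coleman and E. Weinberg, Phys. Rev. D **7** (1973) 1888.

[2] K. Kirsten, G. Cognola and L. Vanzo, *Effective Lagrangian for self-interacting scalar field theories in curved spacetime*, Phys. Rev. D **48** (1993) 2813.

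[3] I. Jack and L. Parker, Phys. Rev. D **31** (1985) 2439.

[4] L. L. Salcedo, *Derivative expansion of the heat kernel in curved space*, arXiv:0706.1875.

[5] I. G. Avramidi, *A new algebraic approach for calculating the heat kernel in quantum gravity*, arXiv:hep-th/9406047.

[6] M. R. Brown and M. J. Duff, Phys. Rev. D **11** (1975) 2124.

[7] S. A. Franchino-Viñas, C. García-Pérez, F. D. Mazzitelli, V. Vitagliano and U. Wainstein-Haimovichi, *Resummed heat kernel and effective action for Yukawa and QED*, arXiv:2312.16303.

[8] D. Burghelea, L. Friedlander and T. Kappeler, J. Funct. Anal. **107** (1992) 34.

[9] J. Kripfganz, A. Laser and M. G. Schmidt, arXiv:hep-ph/9405225 and arXiv:hep-ph/9512340.

[10] F. Fecit, S. A. Franchino-Viñas and F. D. Mazzitelli, *Resummed effective actions and heat kernels: the Worldline approach and Yukawa assisted pair creation*, arXiv:2501.17094.

[11] L. Kofman, A. Linde and A. A. Starobinsky, Phys. Rev. D **56** (1997) 3258.

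[12] D. Burghelea, L. Friedlander and T. Kappeler, *Asymptotic expansion of the Witten deformation of the analytic torsion*, J. Funct. Anal. **137** (1996) 320.

[13] Y. Colin de Verdière, L. Hillairet and E. Trélat, *Spectral asymptotics for sub-Riemannian Laplacians*, arXiv:2212.02920.

[14] M. F. Atiyah, *Resolution of singularities and division of distributions*, Comm. Pure Appl. Math. **23** (1970) 145.

[15] C. Fefferman, *The uncertainty principle*, Bull. Amer. Math. Soc. **9** (1983) 129.

[16] S. Watanabe, Ann. Probab. **15** (1987) 1.

[17] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer (2006).

[18] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer (1983), Theorem 7.5.5.

[19] Z. Shen, Ann. Inst. Fourier **45** (1995) 513.
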